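\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ca}[1]{\mathsf{Conc}\,#1}
\newcommand{\defeq}{\ \stackrel{\textsf{\tiny def}}{=}\ }
\newcommand{\defiff}{\stackrel{\textsf{\tiny def}}{\iff}}
\newcommand{\defequiv}{\stackrel{\scriptscriptstyle{\Delta}}{\equiv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Model}{\mathfrak{M}}
\newcommand{\Nodel}{\mathfrak{N}}
\newcommand{\RelST}{\mathcal{R}\mathit{elST}}
\newcommand{\LclST}{\mathcal{LC}\mathit{lassST}}
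\newcommand{\llcon}{\boldsymbol{\lambda}}
\newcommand{\abstime}{\mathsf{S}}
\newcommand{\concept}{\mathsf{C}}
\newcommand{\rest}{\mathsf{Rest}}
\newcommand{\Slow}{\mathsf{Slow}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Bw}{\mathsf{Bw}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\Groups}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[The exact range of Andr\'eka's Conjecture]{The exact range of Andr\'eka's Conjecture: all ordered fields and all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Madar\'asz, Stannett and Sz\'ekely proved Andr\'eka's Conjecture that no spacetime on $\RR^4$ lies strictly between special relativity and late classical kinematics. We determine exactly for which ordered fields $F$ and dimensions $d$ the same is true on $F^d$. In every even dimension $d\ge4$, it is true if and only if positive quantities have square roots and no proper convex subring of $F$ is definable. Odd dimensions obey a different criterion: over the rationals, the conjecture is true precisely when $d$ is odd and at least $7$. We also classify the intermediate spacetimes, over every ordered field if $d\ge6$ and over every Euclidean field if $d\ge3$.
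\end{abstract}

\maketitle

\section{Introduction}

Late classical kinematics has both light signals and absolute time. Special relativity keeps the first and gives up the second. Lefever and Sz\'ekely \cite{LS} compared the two theories in first-order logic, and their work led Andr\'eka to conjecture that nothing lies in between: adding any classical but non-relativistic concept to relativity restores all of late classical kinematics. Madar\'asz, Stannett and Sz\'ekely \cite{MSS} proved this for spacetimes built on $\RR^4$.

Both spacetimes make sense over any ordered field and in any dimension. They are studied in this generality in \cite{part2}, which closes with open problems about intermediate geometries. So how much of the inevitability of special relativity is due to the real numbers? The proof in \cite{MSS} rests on a consequence of Borisov's theorem: no group lies strictly between the orthochronous trivial and Poincar\'e groups. The same authors showed in \cite{OnBorisov} that this fails over every non-Archimedean field. They stated without proof that Borisov's theorem survives over Archimedean fields with square roots, and asked whether the square roots are needed. These results do not determine the range of Andr\'eka's Conjecture, because only a \emph{definable} intermediate group yields an intermediate spacetime.

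Here we give a necessary and sufficient condition, valid for every ordered field and every dimension, see Theorem~\ref{main}. There are just two obstructions: a shortage of sums of squares, and a definable subring in which all spatial rotations are bounded. We also list the intermediate spacetimes whenever $7$ is a sum of $d-2$ squares, see Theorems~\ref{euclid} and~\ref{classification}. This covers all fields when $d\ge6$, and all Euclidean fields when $d\ge3$. In the remaining cases we decide whether intermediate spacetimes exist, but do not list them. As a by-product, the question from \cite{OnBorisov} is answered in Remark~\ref{borisov}.

The passage from concepts to groups is that of \cite{MSS}, and uses the definability theorem of \cite{part1}. The analysis of the groups does not use Borisov's theorem. For $d=3$ it is closely related to the study of subgroups of $\mathrm{GL}_2$ containing a nonsplit torus by Borevich, Koibaev and others, see e.g.\ \cite{Koibaev}. The strategy of describing a subgroup through its unipotent elements and their ring of multipliers comes from that line of work.

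\subsection*{Notation and conventions}
Throughout, $F$ is an ordered field, $F_{>0}$ is its multiplicative group of positive elements, $d\ge2$, and
\[
n\defeq d-1,\qquad m\defeq d-2.
\]
The field is \emph{Euclidean} if every positive element is a square. Subrings contain $1$, and convexity refers to the order of $F$. The symbol $\subset$ means proper inclusion.

On $F^j$ we use the standard basis $\eps_1,\dots,\eps_j$, the scalar product $y\cdot y'$, and $\|y\|^2=y\cdot y$. A \emph{unit vector} satisfies $\|u\|^2=1$, and $\mathrm{O}(j)$ is the group of orthogonal matrices over $F$. Two distinct unit vectors are exchanged by the reflection along their difference. Hence a unit vector can be used as any prescribed row or column of an orthogonal matrix.

\subsection*{Concepts and definitional equivalence}
We follow the terminology of \cite{MSS}. ``Definable'' means first-order definable without parameters. The relations definable in a model $\Model$ are its \emph{concepts}, and they form the set $\ca{\Model}$. Models with the same concepts are \emph{definitionally equivalent}, in symbols $\Model\defequiv\Nodel$. The expansion of $\Model$ by a relation $\concept$ is $\la\Model,\concept\ra$.

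\section{Relativistic and classical spacetimes over ordered fields}

Write points of $F^d$ as $(t,y)$ with $t\in F$ and $y\in F^n$. Let $Q(t,y)\defeq t^2-\|y\|^2$, and let $B$ be the symmetric bilinear form with $B(\vec p,\vec p\,)=Q(\vec p\,)$. \emph{Lightlike relatedness} and \emph{absolute simultaneity} are given by
\[
\vec p\;\llcon\;\vec q\ \defiff\ Q(\vec q-\vec p\,)=0,
\qquad
(t,y)\;\abstime\;(t',y')\ \defiff\ t=t',
\]
and relativistic and late classical spacetime are
\[
\RelST\defeq\la F^d,\llcon\ra,\qquad \LclST\defeq\la F^d,\abstime,\llcon\ra.
\]
A set of scalars, matrices or tuples of points is \emph{field-definable} if, read in coordinates, it is definable in $\la F,+,\cdot,0,1\ra$.

This is the convention of \cite{MSS}. In \cite{part2}, both spacetimes also carry the betweenness relation $\Bw$, and field-definability allows the use of $\le$. \emph{Everything below holds under either convention, with the same proofs.}

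The boost
\begin{equation}\label{boost}
(t,y_1,y_2,\dots,y_n)\mapsto\left(\tfrac{5t+3y_1}{4},\tfrac{3t+5y_1}{4},y_2,\dots,y_n\right)
\end{equation}
is an automorphism of $\RelST$ that does not respect $\abstime$, so $\ca{\RelST}\subset\ca{\LclST}$.

\begin{definition}
A model $\Model$ is an \emph{intermediate spacetime} if
\[
\ca{\RelST}\subset\ca{\Model}\subset\ca{\LclST}.
\]
These are always counted up to definitional equivalence. \emph{Andr\'eka's Conjecture holds on $F^d$} if there are none.
\end{definition}

Dimension two is degenerate. In the presence of $\Bw$, the following is contained in \cite[Thm.3.2.3]{part2}.

\begin{prop}\label{two}
Andr\'eka's Conjecture fails on $F^2$ for every $F$.
\end{prop}
\begin{proof}
Let $\rest$ relate points with the same spatial component. If $\vec p\ne\vec q$ are lightlike related, their common $\llcon$-neighbours form the line through them. If $\vec q-\vec p=(t,y)$ with $t^2\neq y^2$, their common neighbours are $\vec p+\frac{t+y}{2}(1,1)$ and $\vec p+\frac{t-y}{2}(1,-1)$. So distinct points are $\rest$-related exactly if they have two distinct simultaneous common neighbours. Hence $\concept=\abstime\cup\rest$ is a concept of $\LclST$. It is not respected by \eqref{boost}. Moreover, $(t,y)\mapsto(y,t)$ is an automorphism of $\la\RelST,\concept\ra$ that does not respect $\abstime$. Thus $\la\RelST,\concept\ra$ is intermediate.
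\end{proof}

\emph{From now on, $d\ge3$.}

\section{Andr\'eka's Conjecture over ordered fields}

Let $\nu(d)=1$ if $d$ is even, and let $\nu(d)$ be the least power of $2$ that is at least $d-1$ if $d$ is odd. Let
\[
\Sigma\defeq\{2u_1: u\in F^{d-1}\text{ is a unit vector}\},
\]
the set of coordinates of points on the spatial sphere of radius $2$.

\begin{theorem}[The range of Andr\'eka's Conjecture]\label{main}
Let $F$ be an ordered field and $d\ge3$. Andr\'eka's Conjecture holds on $F^d$ if and only if
\begin{enumerate}[(A)]
\item every positive element of $F$ is a sum of $\nu(d)$ squares, and
\item no proper field-definable subring of $F$ contains $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{parameters}
Allowing parameters in (B) changes nothing. Indeed, suppose $\varphi(x,\bar b)$ defines a proper subring containing $\Sigma$. Intersecting all subrings that contain $\Sigma$ and are defined by some $\varphi(x,\bar c)$ gives one that needs no parameters. Also, (A) makes $\le$ definable from $+$ and $\cdot$, so the criterion is the same under both conventions.
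\end{remark}

Over a Euclidean field $\Sigma=[-2,2]$, and a subring contains this interval exactly if it is convex. So in even dimensions, including the physical one, we get the following.

\begin{corollary}\label{even}
Let $d\ge4$ be even. Andr\'eka's Conjecture holds on $F^d$ if and only if $F$ is Euclidean and has no proper field-definable convex subring. \qed
\end{corollary}

Over a Euclidean field, each convex subgroup $\Lambda$ of $F_{>0}$ gives a notion of moving slowly through the {\ae}ther. Writing $\vec q-\vec p=(t,y)$, put
\[
\Slow_\Lambda(\vec p,\vec q\,)\ \defiff\ \|y\|<|t|\ \text{ and }\ \frac{|t|+\|y\|}{|t|-\|y\|}\in\Lambda .
\]
These notions account for everything that a classical concept can add to relativity.

\begin{theorem}\label{euclid}
Let $F$ be Euclidean. For every $\concept\in\ca{\LclST}$ there is a unique field-definable convex subgroup $\Lambda$ of $F_{>0}$ with
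\[
\la\RelST,\concept\ra\defequiv\la\RelST,\Slow_\Lambda\ra,
\]
and every such $\Lambda$ occurs. The concept sets of the intermediate spacetimes are linearly ordered by inclusion.
\end{theorem}

For particular fields, the results read as follows.

\begin{theorem}\label{examples}
Let $d\ge 3$.
\begin{enumerate}[(i)]
\item The conjecture holds on $F^d$ if $F$ is real closed, or Archimedean and Euclidean.
\item If $F$ is an ordered number field, the conjecture holds on $F^d$ if and only if $d$ is odd, $d\ge7$, and $F$ has exactly one real embedding.
\item If $d$ is even, there are exactly $2^{\aleph_0}$ intermediate spacetimes on $\QQ^d$.
\item Every first-order sentence true in the ordered field $\RR$ is true in some ordered field $F$ for which there are exactly two intermediate spacetimes on $F^d$.
\end{enumerate}
\end{theorem}

\section{Sketch of the proof}

We now reduce Theorem~\ref{main} to three supporting statements. Consider the linear groups
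\begin{align*}
\Gamma&\defeq\{g\in\mathrm{GL}_d(F): Q\circ g=\mu Q\text{ for some }\mu\neq0\},\\
K&\defeq\{(t,y)\mapsto c\,(t,ky)\ :\ c\neq0,\ k\in\mathrm{O}(n)\}.
\end{align*}
Let $\Groups$ be the set of field-definable groups $G$ with $K\subseteq G\subseteq\Gamma$. By Proposition~\ref{galois},
\begin{equation}\label{s1}
\text{the conjecture holds on $F^d$}\iff\Groups=\{K,\Gamma\}.
\end{equation}
To each group $G$ between $K$ and $\Gamma$ we attach an additive subgroup $I(G)$ of $F$, which records the null rotations in $G$. It satisfies $I(K)=\{0\}$ and $I(\Gamma)=F$. Propositions~\ref{propA} and~\ref{propB} show that
\begin{align}
\text{some $G\in\Groups$ has $I(G)=F$ and $G\ne\Gamma$}&\iff\text{(A) fails},\label{s2}\\
\text{some $G\in\Groups$ has $I(G)\neq F$ and $G\ne K$}&\iff\text{(B) fails}.\label{s3}
\end{align}
The groups described in \eqref{s2} and \eqref{s3} are together exactly the members of $\Groups\setminus\{K,\Gamma\}$. So \eqref{s1}--\eqref{s3} prove Theorem~\ref{main}. We establish them in the next two sections.

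\section{Coordinate geometries}

A \emph{finitely field-definable (FFD) coordinate geometry} is a model on $F^d$ that consists of finitely many field-definable relations and in which collinearity $\Col$ is definable. (Under the second convention, $\Bw$ must be definable.) We use the following result.

\begin{theorem}[{\cite[Thm.5.1.2]{part1}}]\label{erlangen}
A relation on $F^d$ is a concept of an FFD coordinate geometry if and only if it is field-definable and respected by all affine automorphisms of that geometry. \qed
\end{theorem}

Definitions of $\Col$ from $\llcon$ are known, see \cite{Pambuccian}. We include one to make clear that no square roots are needed.

\begin{lemma}\label{col}
$\Col$ is definable in $\la F^d,\llcon\ra$. Hence every expansion of $\RelST$ by finitely many field-definable relations is an FFD coordinate geometry.
\end{lemma}
\begin{proof}
Call $\vec l\neq0$ \emph{null} if $Q(\vec l\,)=0$, and call a line with null direction a \emph{light line}. The null vectors are the nonzero multiples of the vectors $(1,u)$ with $u$ a unit vector. Since $1-u\cdot u'=\frac12\|u-u'\|^2$, any two $B$-orthogonal null vectors are proportional. So the common $\llcon$-neighbours of two distinct lightlike related points form the line through them, and we may quantify over light lines.

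We have $Q(\vec r-\vec p-s\vec l\,)=Q(\vec r-\vec p\,)-2sB(\vec r-\vec p,\vec l\,)$ for null $\vec l$. Thus $\vec r$ is lightlike related to exactly one point of $\vec p+F\vec l$ iff $\vec r$ lies outside the hyperplane $\vec p+\vec l^{\,\perp}$. Two light lines are parallel iff these hyperplanes are equal or disjoint, so parallelism of light lines is definable. The plane spanned by two distinct intersecting light lines is the union of the light lines that meet the first and are parallel to the second. Hence we may quantify over such planes too.

We claim that $\Col(\vec p,\vec q,\vec r\,)$ holds iff $\vec p=\vec r$ or $\vec q$ lies in every such plane through $\vec p$ and $\vec r$. It suffices to find two such planes when $\vec w=\vec r-\vec p=(t,y)$ is nonzero. Choose a coordinate plane of $F^n$ onto which $y$ has nonzero projection (any coordinate plane if $y=0$). Its unit circle is infinite, and at most two points $u$ of the circle satisfy $y\cdot u=t$. For each of the others, $\vec l=(1,u)$ has $B(\vec w,\vec l\,)\ne0$, and
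\[
\vec w-\frac{Q(\vec w)}{2B(\vec w,\vec l\,)}\,\vec l
\]
is null and independent of $\vec l$. So $\vec p+F\vec w+F\vec l$ is a plane of the required kind. Each such plane contains only two light lines through $\vec p$, so infinitely many planes arise.
\end{proof}

Let $\vec e\defeq(1,0,\dots,0)\in F^d$. An element of $\Gamma$ that sends $\vec e$ to $c\vec e$ multiplies $Q$ by $c^2$ and preserves $\vec e^{\,\perp}$. Therefore $K$ is the stabilizer of the line $F\vec e$ in $\Gamma$. Consequently, for any group $G$ between $K$ and $\Gamma$ and any $g\in\Gamma$,
\begin{equation}\label{orbit}
g\in G\iff g\vec e\in G\vec e .
\end{equation}

\begin{lemma}[cf.\ \cite{part2}]\label{aut}
The affine automorphisms of $\RelST$ and of $\LclST$ are the affine maps with linear part in $\Gamma$ and in $K$, respectively.
\end{lemma}
\begin{proof}
Translations respect all the relations, affine bijections respect $\Bw$, and $\Gamma$ respects $\llcon$. Suppose a linear bijection $g$ respects $\llcon$, and write $Q(g(t,y))=\mu t^2+t\,(b\cdot y)+Q'(y)$ with $Q'$ quadratic. This vanishes at $(1,\pm u)$ for all unit vectors $u$. So $b=0$ and $Q'(u)=-\mu$. Taking $u=\eps_i$ and $u=(3\eps_i+4\eps_j)/5$ gives $Q'(y)=-\mu\|y\|^2$, whence $g\in\Gamma$. Finally, $g\in\Gamma$ respects $\abstime$ iff it preserves $\vec e^{\,\perp}$, iff it preserves $F\vec e$.
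\end{proof}

For $G\in\Groups$, define
\[
\concept_G(\vec p,\vec q\,)\ \defiff\ \vec q-\vec p\in G\vec e .
\]
A \emph{filter} of $\Groups$ is a nonempty, upward closed subset that is closed under finite intersections.

\begin{prop}\label{galois}${}$
\begin{enumerate}[(i)]
\item Each $\concept_G$ is a concept of $\LclST$. For each $\concept\in\ca{\LclST}$ there is a unique $G\in\Groups$ with $\la\RelST,\concept\ra\defequiv\la\RelST,\concept_G\ra$.
\item The map $\Phi\mapsto\ca{\la\RelST,(\concept_G)_{G\in\Phi}\ra}$ is an order isomorphism from the filters of $\Groups$ onto the concept sets $\ca{\Model}$ with $\ca{\RelST}\subseteq\ca{\Model}\subseteq\ca{\LclST}$.
\end{enumerate}
In particular, \eqref{s1} holds.
\end{prop}
\begin{proof}
The relation $\concept_G$ is field-definable and translation invariant. By \eqref{orbit}, the elements of $\Gamma$ that respect it are exactly those of $G$. So by Theorem~\ref{erlangen} and the two lemmas, $\concept_G\in\ca{\LclST}$, and
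\begin{equation}\label{finite}
\concept_G\in\ca{\la\RelST,\concept_{G_1},\dots,\concept_{G_j}\ra}\iff G\supseteq \Gamma\cap G_1\cap\dots\cap G_j .
\end{equation}
Any $\concept\in\ca{\LclST}$ is field-definable and translation invariant, and the elements of $\Gamma$ that respect it form a group $G\in\Groups$. Then $\la\RelST,\concept\ra$ and $\la\RelST,\concept_G\ra$ have the same affine automorphisms, hence the same concepts. Uniqueness follows from \eqref{finite}. This proves (i).

A model $\Model$ as in (ii) has universe $F^d$, since the universe of a model is one of its concepts. By \eqref{finite}, $\{G:\concept_G\in\ca{\Model}\}$ is a filter, and by (i) it is mapped to $\ca{\Model}$. As a formula uses finitely many symbols, \eqref{finite} also shows that $\concept_G$ belongs to the image of a filter $\Phi$ iff $G\in\Phi$. This proves (ii). Finally, $\Groups$ has exactly two filters iff it has exactly two elements.
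\end{proof}

\section{Transformations}

A \emph{similarity} of $F^m$ is a matrix $A$ with $A^{\mathsf T}A=\mu\cdot 1$ for some $\mu\ne0$. We call $\mu=\mu(A)$ its \emph{multiplier}. The multipliers form a field-definable subgroup $\Mult$ of $F_{>0}$, which contains all nonzero squares.

We use square brackets for the null coordinates $[\alpha,\beta,z]$ of a point $(t,y)$:
\[
\alpha=t-y_1,\qquad\beta=t+y_1,\qquad z=(y_2,\dots,y_n)\in F^m .
\]
Thus $Q=\alpha\beta-\|z\|^2$ and $\vec e=[1,1,0]$. For $a\in F^m$ and a similarity $A$ with multiplier $\mu$, put
\[
T_{a,A}[\alpha,\beta,z]\defeq\bigl[\alpha,\ \mu\beta+2a\cdot Az+\|a\|^2\alpha,\ Az+\alpha a\bigr].
\]
Direct calculation gives $Q\circ T_{a,A}=\mu Q$ and
\begin{equation}\label{law}
T_{a,A}T_{a',A'}=T_{a+Aa',AA'},\qquad T_{a,A}T_{b,1}T_{a,A}^{-1}=T_{Ab,1}.
\end{equation}
The maps $T_{b,1}$ are the null rotations mentioned above. Note that $T_{0,A}\in K$ for $A\in\mathrm{O}(m)$. The next lemma is a form of the Iwasawa decomposition.

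\begin{lemma}\label{iwasawa}
Every $g\in\Gamma$ belongs to $T_{a,A}K$ for some $a$ and $A$.
\end{lemma}
\begin{proof}
Let $\vec l=(1,\eps_1)=[0,2,0]$, so that $\vec l^{\,\perp}$ is the hyperplane $\alpha=0$. As $K$ is transitive on null vectors, some $h\in gK$ preserves $F\vec l$, and hence this hyperplane. Multiplying $h$ by a scalar, we may assume $\alpha\circ h=\alpha$. The $z$-component of $h$ vanishes on $\vec l$, so it has the form $Az+\alpha a$. Let $Q\circ h=\mu Q$. Restricting this to $\alpha=0$ shows that $A$ is a similarity with multiplier $\mu$. Now $h$ and $T_{a,A}$ have the same $\alpha$- and $z$-components and both multiply $Q$ by $\mu$. So their $\beta$-components agree wherever $\alpha\neq0$, and hence everywhere.
\end{proof}

For $(a,\mu)\in F^m\times\Mult$, let $\vec p_{a,\mu}\defeq[1,\mu+\|a\|^2,a]$. This is $T_{a,A}\vec e$ for any $A$ with multiplier $\mu$, and distinct pairs give non-proportional vectors. In ordinary coordinates,
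\begin{equation}\label{ty}
\vec p_{a,\mu}=(t,y),\qquad t=\frac{\mu+\|a\|^2+1}{2},\qquad y=\left(\frac{\mu+\|a\|^2-1}{2},\,a\right).
\end{equation}
Let $k\in\mathrm{O}(n)$ have rows $u,w_1,\dots,w_m$, and put $\rho=t-y\cdot u$. Then $\rho>0$, because $t>0$ and $t^2>\|y\|^2\ge(y\cdot u)^2$. Comparing $\alpha$, $z$ and $Q$ gives
\begin{equation}\label{rotate}
(t,ky)=\rho\,\vec p_{a',\,\mu/\rho^2},\qquad\text{where } a'_i=(y\cdot w_i)/\rho .
\end{equation}
If $u=\eps_1$, then $\rho=1$. By stereographic projection, the other unit vectors and their values of $\rho$ are
\begin{equation}\label{rho}
u=\frac{(\|z\|^2-1,\,2z)}{\|z\|^2+1},\qquad \rho=\frac{\mu+\|z-a\|^2}{1+\|z\|^2}\qquad(z\in F^m).
\end{equation}

For a group $G$ between $K$ and $\Gamma$, definable or not, put
\begin{align*}
X(G)&\defeq\{(a,\mu)\in F^m\times\Mult:\ \vec p_{a,\mu}\in G\vec e\,\},\\
I(G)&\defeq\{s\in F:\ (s\eps_1,1)\in X(G)\},\\
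\Lambda(G)&\defeq\{\mu:\ (a,\mu)\in X(G)\text{ for some }a\}.
\end{align*}
By \eqref{orbit},
\begin{equation}\label{member}
T_{a,A}\in G\iff(a,\mu(A))\in X(G).
\end{equation}
So by \eqref{law}, $I(G)$ is an additive subgroup of $F$ and $\Lambda(G)$ is a subgroup of $\Mult$. By Lemma~\ref{iwasawa}, $G\subseteq G'$ iff $X(G)\subseteq X(G')$, and $G$ is field-definable iff $X(G)$ is. We have $X(K)=\{(0,1)\}$ and $X(\Gamma)=F^m\times\Mult$.

The following lemma is the heart of the proof. It extracts null rotations from an arbitrary element of $G$.

\begin{lemma}\label{key}
Let $G$ be a group between $K$ and $\Gamma$, and write $X$, $I$, $\Lambda$ for $X(G)$, $I(G)$, $\Lambda(G)$.
\begin{enumerate}[(i)]
\item If $(a,\mu)\in X$ and $b\in I^m$, then $(a+b,\mu)\in X$.
\item If $\rho^2\in\Lambda$, then $\rho I=I$.
\item If $(a,\mu)\in X$ and $\vec p_{a,\mu}=(t,y)$, then for every unit vector $u\in F^n$,
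\[
(t-y\cdot u)^2\in\Lambda\qquad\text{and}\qquad 2\,y\cdot u\in I .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{law} and \eqref{member} throughout.

\underline{(i)} Conjugating the maps $T_{s\eps_1,1}$ with $s\in I$ by coordinate permutations, and multiplying the results, gives $T_{b,1}\in G$. Now use $T_{b,1}T_{a,A}=T_{a+b,A}$.

\underline{(ii)} The scalar matrix $\rho$ has multiplier $\rho^2$, so $T_{a,\rho}\in G$ for some $a$. Conjugation by this element takes $T_{s\eps_1,1}$ to $T_{\rho s\eps_1,1}$.

\underline{(iii)} We first show that
\begin{equation}\label{twice}
(a,\mu)\in X\implies 2a_1\in I .
\end{equation}
Take $A$ with multiplier $\mu$, and let $\sigma\in\mathrm{O}(m)$ change the sign of the first coordinate. Since $T_{0,\sigma}T_{a,A}=T_{\sigma a,\sigma A}$ is in $G$, we have $(\sigma a,\mu)\in X$. Hence $T_{\sigma a,A}\in G$ too. So $G$ contains $T_{a,A}T_{\sigma a,A}^{-1}=T_{2a_1\eps_1,1}$, which proves \eqref{twice}.

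As $K\subseteq G$, the pair $(a',\mu/\rho^2)$ of \eqref{rotate} is in $X$ for every $k\in\mathrm{O}(n)$. Therefore $\rho^2\in\Lambda$. By \eqref{twice}, $2(y\cdot w_1)/\rho\in I$, and so $2\,y\cdot w_1\in I$ by (ii). Both claims follow, since any unit vector is the first row of some $k$ and the second row of another.
\end{proof}

Next we construct groups.

\begin{definition}\label{admissible}
Let $I$ be an additive subgroup of $F$ and $\Lambda$ a subgroup of $\Mult$. The pair $(I,\Lambda)$ is \emph{admissible} if
\begin{enumerate}[(P1)]
\item $rI\subseteq I$ for all $r\in I\cup\Sigma\cup\{\frac12\}$;
\item $\Lambda\subseteq1+I$;
\item $\left(\dfrac{\mu+\|z-a\|^2}{1+\|z\|^2}\right)^{2}\in\Lambda$ for all $\mu\in\Lambda$, $a\in I^m$ and $z\in F^m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{construct}
For every admissible pair $(I,\Lambda)$ there is a group $G$ between $K$ and $\Gamma$ with $X(G)=I^m\times\Lambda$.
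\end{lemma}
\begin{proof}
By (P1) and (P2), the ring $R=\{r:rI\subseteq I\}$ contains $\frac12$, $\Lambda$, and all coordinates of unit vectors of $F^n$. Let $w$ be a column of a similarity with multiplier $\mu\in\Lambda$. Then $(\mu-1,2w)/(\mu+1)$ is a unit vector, so $w\in R^m$. Thus such similarities have their entries in $R$, and by \eqref{law}
\[
P=\{T_{a,A}:(a,\mu(A))\in I^m\times\Lambda\}
\]
is a group. Let $E$ be the set of nonzero multiples of the vectors in $P\vec e$.

We check that $K$ preserves $E$. Let $(a,\mu)\in I^m\times\Lambda$, and use the notation of \eqref{ty} and \eqref{rotate}. By (P1) and (P2), $y\in I^n$, so $y\cdot w_i\in I$. By (P3) and \eqref{rho}, $\rho^2\in\Lambda$. Hence the scalar matrix $\rho^{-1}$ has its multiplier in $\Lambda$, and so $\rho^{-1}\in R$. Therefore $(a',\mu/\rho^2)\in I^m\times\Lambda$, as required.

The stabilizer $G$ of $E$ in $\Gamma$ thus contains $K$ and $P$. So $G\vec e=E$, which says that $X(G)=I^m\times\Lambda$.
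\end{proof}

We can now prove \eqref{s2}.

\begin{prop}\label{propA}
Among the groups $G$ between $K$ and $\Gamma$ with $I(G)=F$ there is a least one. It is field-definable, and it equals $\Gamma$ if and only if (A) holds.
\end{prop}
\begin{proof}
Let $W$ be the subgroup of $F_{>0}$ generated by the elements $1+\|z\|^2$ with $z\in F^m$. It contains $c^2=(1+c^2)/(1+c^{-2})$ for every $c\neq0$. Hence it contains every nonzero sum of $n$ squares, and in particular $\Mult\subseteq W$.

Let $N$ be the least power of $2$ with $N\ge n$. We claim that $W$ is the set of nonzero sums of $N$ squares, and so is field-definable. By a theorem of Pfister (see \cite[Ch.~X]{Lam}), these sums are exactly the multipliers of the similarities of $F^N$. So they form a group, which contains $W$. Conversely, let $A$ be a similarity of $F^N$ with multiplier $c$, and regard $F^n$ as a coordinate subspace of $F^N$. Since $2n>N$, there is a nonzero $w\in F^n$ with $Aw\in F^n$. Then $c=\|Aw\|^2/\|w\|^2\in W$, proving the claim.

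Put $W^{(2)}=\{w^2:w\in W\}$. For a subgroup $\Lambda$ of $\Mult$, we have
\begin{equation}\label{full}
(F,\Lambda)\text{ is admissible}\iff W^{(2)}\subseteq\Lambda .
\end{equation}
Indeed, (P1) and (P2) are automatic. For $\Rightarrow$, take $\mu=1$ and $z=0$ in (P3). For $\Leftarrow$, note that $\mu+\|b\|^2=\mu(1+\|A^{-1}b\|^2)\in W$ when $A$ is a similarity of $F^m$ with multiplier $\mu$.

If $I(G)=F$, then $X(G)=F^m\times\Lambda(G)$ by Lemma~\ref{key}(i), and (P3) holds by Lemma~\ref{key}(iii) and \eqref{rho}. So by \eqref{full} and Lemma~\ref{construct}, there is a least such group, namely the one with $X(G)=F^m\times W^{(2)}$. It is field-definable, and it equals $\Gamma$ iff $W^{(2)}=\Mult$. Since $\Mult$ contains all nonzero squares, this equality holds iff
\begin{equation}\label{both}
\Mult\text{ consists of squares}\quad\text{and}\quad W=F_{>0}.
\end{equation}

If $d$ is odd, so is $m$, and $(\det A)^2=\mu(A)^m$ shows that every multiplier is a square. As $N=\nu(d)$, condition \eqref{both} is (A).

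If $d$ is even, block diagonal matrices with equal blocks $\left(\begin{smallmatrix}b&-c\\c&b\end{smallmatrix}\right)$ show that $\Mult$ contains every nonzero $b^2+c^2$. So \eqref{both} implies that sums of squares are squares, and then that every positive element is a square. Conversely, \eqref{both} holds in every Euclidean field.
\end{proof}

The next proposition gives \eqref{s3}, and so completes the proof of Theorem~\ref{main}.

\begin{prop}\label{propB}
There is a group $G$ with $K\subset G\subseteq\Gamma$ and $I(G)\ne F$ if and only if some proper subring $R$ of $F$ contains $\Sigma$. This remains true if both $G$ and $R$ are required to be field-definable.
\end{prop}
\begin{proof}
Given $G$, put
\begin{align*}
Y&=\{y\in F^n:\ 2\,y\cdot u\in I(G)\text{ for every unit vector }u\},\\
J&=\{y_1:y\in Y\},\qquad R=\{r\in F: rJ\subseteq J\}.
\end{align*}
Then $Y$ is an $\mathrm{O}(n)$-invariant additive group, $J$ is an additive group, and $R$ is a ring. As $G\neq K$, the set $X(G)$ contains a pair other than $(0,1)$. Its vector $y$ in \eqref{ty} is nonzero, and lies in $Y$ by Lemma~\ref{key}(iii). Permuting coordinates, we get $J\ne\{0\}$. Also $J\ne F$, because $2J\subseteq I(G)\neq F$. So $J$ is not an ideal of $F$, that is, $R\ne F$.

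Now let $s=y_1$ with $y\in Y$. Subtracting from $y$ its reflection along $\eps_1$ gives $2s\eps_1\in Y$. Hence $2su\in Y$, and so $2u_1s\in J$, for every unit vector $u$. Thus $\Sigma\subseteq R$.

Conversely, given $R$, put
\begin{align*}
L&=\{(t,y):\ t\in R\text{ and }y\cdot u\in R\text{ for every unit vector }u\},\\
G&=\{cg:\ c\ne0,\ g\in\Gamma,\ Q\circ g=Q,\ gL=L\}.
\end{align*}
Then $L$ is an additive group, and $G$ is a group between $K$ and $\Gamma$. Since $\Sigma\subseteq R$, we have $(2R)^d\subseteq L\subseteq R^d$. In ordinary coordinates,
\[
T_{\pm2\eps_1,1}(t,y)=(t,y)+2(t-y_1\pm y_2)\,(1,\eps_1)\pm2(t-y_1)\,(0,\eps_2).
\]
So these two mutually inverse maps move each point of $L$ by an element of $(2R)^d$, and therefore preserve $L$. Thus $2\in I(G)$, and $G\ne K$.

If $s\in I(G)$, then $T_{s\eps_1,1}=cg$ as in the definition of $G$. Here $c=\pm1$, because $T_{s\eps_1,1}$ preserves $Q$. So $T_{s\eps_1,1}\vec e\in L\subseteq R^d$, and one coordinate of this vector is $s$. Hence $I(G)\subseteq R\neq F$.

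Both constructions are first-order and use no parameters, which proves the last assertion.
\end{proof}

Ignoring definability in Propositions~\ref{propA} and~\ref{propB}, we also obtain the exact range of the group-theoretic statement behind the proof in \cite{MSS}.

\begin{corollary}
$K$ is a maximal subgroup of $\Gamma$ if and only if (A) holds and $\Sigma$ generates $F$ as a ring. For even $d$, this happens exactly when $F$ is Euclidean and Archimedean. \qed
\end{corollary}

\section{What are the intermediate spacetimes?}

The hypothesis of the next theorem holds for all Euclidean fields. Since $7=2^2+1+1+1$, it also holds for all ordered fields when $d\ge6$.

\begin{theorem}\label{classification}
Assume that $7$ is a sum of $d-2$ squares in $F$. Then $G\mapsto(I(G),\Lambda(G))$ is an order isomorphism from the groups between $K$ and $\Gamma$ onto the admissible pairs, ordered by componentwise inclusion. Consequently, the concept sets from $\ca{\RelST}$ to $\ca{\LclST}$ form a lattice isomorphic to the lattice of filters of field-definable admissible pairs.
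\end{theorem}
\begin{proof}
By Lemma~\ref{construct} and Proposition~\ref{galois}, it suffices to show for each $G$ that $(I,\Lambda)=(I(G),\Lambda(G))$ is admissible and that $X(G)=I^m\times\Lambda$.

Let $s\in I$. For the pairs $(\pm s\eps_1,1)$, formula \eqref{ty} gives $y=(s^2/2,\pm s,0,\dots,0)$. Applying Lemma~\ref{key}(iii) to both and subtracting, we get $4u_2s\in I$ for every unit vector $u$. If $b\in F^m$ has $\|b\|^2=7$, then $(1,3b)/8$ is a unit vector. Permuting its coordinates, we may take $u_2=\frac18$. Hence $\frac12I\subseteq I$, and then also $\Sigma I\subseteq I$.

Lemma~\ref{key}(iii) with $u=\eps_1,\dots,\eps_n$ now shows that every $(a,\mu)\in X(G)$ satisfies
\[
a\in I^m\qquad\text{and}\qquad\mu+\|a\|^2-1\in I .
\]
By Lemma~\ref{key}(i), the first condition gives $X(G)=I^m\times\Lambda$. Taking $a=0$ in the second gives (P2). Taking $\mu=1$ and $a=s\eps_1$ gives $s^2\in I$ for $s\in I$. Since $2ss'=(s+s')^2-s^2-s'^2$, this completes (P1). Finally, (P3) follows from Lemma~\ref{key}(iii) and \eqref{rho}.
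\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
Here $\Mult=F_{>0}$ and $\Sigma=[-2,2]$. For a convex subgroup $\Lambda$ of $F_{>0}$, put $I_\Lambda=\{s:1+|s|\in\Lambda\}$. We show that the admissible pairs are exactly the pairs $(I_\Lambda,\Lambda)$, and that the relation $\concept_G$ of the corresponding group is $\Slow_\Lambda$. The theorem then follows from Theorem~\ref{classification} and Proposition~\ref{galois}, because the convex subgroups form a chain, and so do the filters of a chain.

Let $(I,\Lambda)$ be admissible. With $a=0$, the expression in (P3) takes every value strictly between $1$ and $\mu^2$. So $\Lambda$ is convex. By (P2), $I_\Lambda\subseteq I$. If $0<s\in I$, then (P3) with $\mu=1$, $z=\eps_1$ and $a=-s\eps_1$ gives $(1+s+s^2/2)^2\in\Lambda$. By convexity $1+s\in\Lambda$. Thus $I=I_\Lambda$.

Conversely, let $\Lambda$ be convex and $I=I_\Lambda$. Both $1+|s+s'|$ and $1+|ss'|$ are at most $(1+|s|)(1+|s'|)$. So $I$ is a convex additive group closed under multiplication, which gives (P1). The inequality $1+|\mu-1|\le\max(\mu,1/\mu)$ gives (P2).

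For $\vec p_{a,\mu}=(t,y)$, put $\rho_\pm=t\pm\|y\|$. Since $t-y_1=1$, we have $0<\rho_-\le1\le\rho_+$, and also $\rho_+\rho_-=\mu$. We claim that
\[
(a,\mu)\in I^m\times\Lambda\iff\rho_+,\rho_-\in\Lambda\iff\rho_+/\rho_-\in\Lambda .
\]
The second equivalence holds by convexity. If $(a,\mu)\in I^m\times\Lambda$, then $y\in I^n$, so $\rho_+-1=y_1+\|y\|\in I$. Hence $\rho_+\in\Lambda$ and $\rho_-=\mu/\rho_+\in\Lambda$. If $\rho_\pm\in\Lambda$, then $\mu\in\Lambda$, and $2\|y\|=\rho_+-\rho_-\in I$ by (P2). Hence $a\in I^m$, and the claim is proved.

Every $t-y\cdot u$ with $u$ a unit vector lies between $\rho_-$ and $\rho_+$, so the claim gives (P3). Every vector with $Q>0$ is a multiple of some $\vec p_{a,\mu}$, so the claim also gives $\concept_G=\Slow_\Lambda$.
\end{proof}

\section{Which familiar fields satisfy the conjecture?}

It remains to prove Theorem~\ref{examples}. We use the following classical facts; the first three can be found in \cite{Lam}.
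\begin{itemize}
\item Every totally positive element of a number field is a sum of four squares (Siegel).
\item The sum of four squares has no nontrivial zero over $\QQ_2$, and hence none over any extension of odd degree (Springer).
\item In a finite extension of $\QQ_2$ with valuation $v$, the element $1+4x$ is a nonzero square whenever $v(x)>0$.
\item The valuation ring of each finite place of a number field is definable in that field with parameters (J.~Robinson; Rumely \cite{Rumely}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{examples}]
\underline{(i)} These fields are Euclidean, so we need only exclude proper definable convex subrings. An Archimedean field has no proper convex subring. In general, such a subring is bounded and has no supremum, so it cannot be definable in a real closed field.

\underline{(ii)} No number field is Euclidean, so (A) fails for even $d$. For any $d$, (A) implies that $F$ has only one ordering, that is, only one real embedding. Assume therefore that $d$ is odd and that $F$ has exactly one real embedding.

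Let $d\in\{3,5\}$, so that $n\le4$. The degree $[F:\QQ]$ is odd, and it is the sum of the local degrees above $2$. So some place $v$ above $2$ has $[F_v:\QQ_2]$ odd. Suppose a unit vector $u\in F^n$ had $v(2u_1)<0$. Then $1-u_1^{-2}=1-4(2u_1)^{-2}=c^2$ for some nonzero $c\in F_v$, and
\[
(cu_1)^2+u_2^2+\dots+u_n^2=0,
\]
which is impossible. So the valuation ring of $v$ contains $\Sigma$, and (B) fails by Remark~\ref{parameters}.

Let $d\ge7$. Then (A) holds by Siegel's theorem. Let $R$ be a subring containing $\Sigma$. By \eqref{rho}, it contains $4/(1+\|z\|^2)$ and $4z_1/(1+\|z\|^2)$ for all $z\in F^m$. Since $m\ge4$, we can arrange that $1+\|z\|^2=4j$ for any positive integer $j$. So $\QQ\subseteq R$, and $R$ is a field because $F$ is algebraic over $\QQ$. Dividing the second element by the first gives $z_1\in R$ for arbitrary $z_1\in F$. Thus $R=F$, and (B) holds.

\underline{(iii)} There are at most $2^{\aleph_0}$, since $\ca{\LclST}$ is countable. For a prime $p\equiv1\pmod4$, let $\Lambda_p$ consist of the elements of $\Mult$ with even $p$-adic value. It is field-definable and contains all nonzero squares. By \eqref{full} and Lemma~\ref{construct}, there is $G_p\in\Groups$ with $X(G_p)=\QQ^m\times\Lambda_p$. As $p$ is a sum of two squares and $m$ is even, $p\in\Mult$. The pair $(0,p)$ lies in $X(G_{p'})$ for all $p'\ne p$, but not in $X(G_p)$. So different sets of these groups generate different filters, and Proposition~\ref{galois} applies.

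\underline{(iv)} Let $p$ be an odd prime, and let $\Delta$ be the additive group of rationals with denominator prime to $p$. Let $F=\RR((\xi^\Delta))$ be the ordered Hahn series field. Its valuation $v$ is henselian with residue field $\RR$; see \cite{EP} for the valuation theory used here. A positive element is a $j$-th power iff its value lies in $j\Delta$. In particular, $F$ is Euclidean.

The degree of a finite extension of $F$ is the product of its residue degree, which is $1$ or $2$, and its ramification index, which is a power of $p$. Hence every polynomial of odd degree less than $p$ has a root in $F$. By compactness and the completeness of the theory of real closed fields, any given sentence true in $\RR$ is true in $F$ once $p$ is large enough.

Let $\mathfrak m=\{x:v(x)>0\}$ and $U=\{x>0:v(x)=0\}$. By Theorem~\ref{euclid} and Proposition~\ref{galois}, it suffices to show that the field-definable convex subgroups of $F_{>0}$ are exactly
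\[
\{1\}\subset1+\mathfrak m\subset U\subset F_{>0}.
\]
As is customary for henselian fields, we recover the valuation from $p$-th powers. Since $\Delta\setminus p\Delta$ is dense in $\Delta$, the group $U$ consists of those $x>0$ for which every element between $1$ and $x$ is a $p$-th power. Moreover, $\mathfrak m$ consists of those $x$ with $|x|$ below every element of $U$. So all four groups are field-definable.

Let $\Lambda\neq\{1\}$ be any field-definable convex subgroup. If $\Lambda\not\subseteq U$, then $\Lambda=F_{>0}$, because $\Delta$ is Archimedean. If $\Lambda\subseteq U$ but $\Lambda\not\subseteq1+\mathfrak m$, then $\Lambda=U$, because $\RR$ is Archimedean. Finally, let $\Lambda\subseteq1+\mathfrak m$. Being definable, $\Lambda$ is invariant under the automorphism $\xi^\gamma\mapsto\xi^{\gamma/2}$ of $F$. So it contains elements $1+x$ with $x>0$ and $v(x)$ arbitrarily close to $0$. By convexity, $\Lambda=1+\mathfrak m$.
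\end{proof}

\begin{remark}\label{borisov}
Take $F=\QQ$ and $d=4$. The valuation argument in (ii) needs only $n\le4$, so $\Sigma\subseteq\ZZ_{(2)}$. Let $G$ be the group built from this ring in Proposition~\ref{propB}. The orthochronous Poincar\'e transformations with linear part in $G$ form a group that contains $T_{2\eps_1,1}$ but not $T_{\eps_1/2,1}$. It therefore lies strictly between the orthochronous trivial and Poincar\'e groups of $\QQ^4$. By \cite[\S4]{OnBorisov}, every such group is the group of worldview transformations of a model of Borisov's axioms. So Borisov's theorem does not extend to all Archimedean ordered fields, which answers the question raised there.
\end{remark}

\end{document}
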